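\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\title{Guaspari's problem for infinite families\\ and for fragments of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cl}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ThP}{\Th_{\Pi_n}}
\newcommand{\ThS}{\Th_{\Sigma_n}}
\newcommand{\ThG}{\Th_{\Gamma}}
\newcommand{\ThD}{\Th_{\Gamma^d}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}

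\begin{document}
\maketitle

\begin{abstract}
Guaspari asked for sentences which are unprovable and partially conservative over every member of an r.e.\ family of theories. Kurahashi, Okawa, Shavrukov and Visser settled the case of finitely many extensions of Peano Arithmetic. First, we give necessary and sufficient conditions for arbitrary r.e.\ families, and show that the existence of such a sentence is a $\Sigma_3$-complete property. Secondly, we find the exact place of their theorems in the hierarchy of induction and collection schemes. At level $n\geq2$, both their criterion for $\Sigma_n$-conservativity and their existence theorem for $\Pi_n$-conservativity hold over $\BS_{n-1}+\exp$, and both fail over $\IS_{n-2}+\exp$. Finally, we answer the four problems posed in their paper. In particular, finding the $\Pi_n$-conservative sentences is exactly as hard as computing $\emptyset''$.
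\end{abstract}

\section{Introduction}

Let $\EA$ be the theory $\mathsf{I}\Delta_0+\exp$. By a \emph{theory} we mean a consistent recursively enumerable (r.e.) extension of $\EA$ in the language of Peano Arithmetic $\PA$. Fix $n\geq1$, let $\Gamma$ be one of the classes $\Sigma_n$ and $\Pi_n$, and let $\Gamma^d$ be the other one. We write $\Th(T)$ for the set of sentences provable in $T$, and $\ThG(T)$ for the set of $\Gamma$ sentences among them. The set $\Cons(\Gamma,T)$ consists of the $\Gamma^d$ sentences $\varphi$ which are \emph{$\Gamma$-conservative} over $T$, meaning that $\ThG(T+\varphi)\subseteq\Th(T)$. Call a family $\{T_i\}_{i\in J}$ of theories \emph{$\Gamma$-solvable} if
\[
\bigcap_{i\in J}\bigl(\Cons(\Gamma,T_i)\setminus\Th(T_i)\bigr)\neq\emptyset .
\]

Guaspari \cite{Gua} showed that this holds for a single extension of $\PA$, and asked whether it holds for all r.e.\ families. Misercque \cite{Mis} found an infinite counterexample, and Bennet \cite{Ben86,Ben} characterized the $\Sigma_n$-solvable pairs. Kurahashi, Okawa, Shavrukov and Visser \cite{KOSV} then dealt with all finite families of extensions of $\PA$. They characterized the $\Sigma_n$-solvable ones, and proved that all of them are $\Pi_n$-solvable. Later work of Kogure and Kurahashi \cite{KK,KK2} treats further formula classes and stronger conservation properties for one or two extensions of $\PA$.

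In this paper we remove the finiteness assumption from the characterization, and we replace $\PA$ by the weakest possible induction or collection scheme. Put
\[
\A_1:=\EA,\qquad \A_n:=\EA+\BS_{n-1}\quad(n\geq2).
\]

\begin{main}
Let $\{T_i\}_{i\in J}$ be a finite or infinite r.e.\ family of theories extending $\A_n$.
\begin{enumerate}
\item The family is $\Sigma_n$-solvable if and only if there is a theory $S$, consistent with each $T_i$, such that $S+\ThP(T_i)\vdash\ThS(T_i)$ for all $i$.
\item The family is $\Pi_n$-solvable if and only if there is a theory $S$, consistent with each $T_i$, such that no consistent $T_i+\sigma$ with $\sigma\in\Sigma_n$ proves all of $\ThP(S)$.
\item If $J$ is finite, then the family is $\Pi_n$-solvable.
\end{enumerate}
For each $n\geq2$, clauses 1 and 3 both become false if $\A_n$ is replaced by $\EA+\IS_{n-2}$, or even by $\ThP(\PA)$.
\end{main}

Thus the dividing line runs between $\EA+\IS_{n-2}$ and its $\Pi_n$-conservative extension $\A_n$. We trace the asymmetry between $\Sigma_n$ and $\Pi_n$ to the reduction property. Over $\A_n$, the $\Sigma_n$ sentences have this property, even though least witnesses need not exist. On the other hand, we construct an extension of $\ThP(\PA)$ over which the $\Pi_n$ sentences have it. Over that theory the two classes exchange their roles.

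Clause 2 is a softer statement than clause 1, and we include it to complete the picture. Neither criterion can be replaced by one of lower arithmetical complexity, because $\Gamma$-solvability turns out to be $\Sigma_3$-complete.

Section \ref{Back} recalls the results and problems of \cite{KOSV}. Section \ref{Pre} contains the fixed point constructions and the reduction property over $\A_n$. In Section \ref{Crit}, we prove clauses 1 and 2. In Section \ref{Fin}, we prove clause 3 and the optimality of $\A_n$. In Section \ref{Cex}, we determine the complexity of Guaspari's problem and answer the problems of \cite{KOSV}.

\section{Background}\label{Back}

An \emph{r.e.\ family} is a uniformly r.e.\ sequence $\{T_i\}_{i\in J}$ of theories, where $J$ is $\omega$ or a non-empty finite initial segment of $\omega$. In this section, all theories extend $\PA$. For an r.e.\ family and a further theory $U$, the following conditions are studied in \cite{KOSV}.
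\begin{description}
\item[B1] Condition \textbf{B2} holds with an r.e.\ set $X$.
\item[B2] There are $X\subseteq J$ and a $\Gamma^d$ sentence $\pi$ such that $T_i\vdash\pi$ for all $i\in J\setminus X$, and $U+\neg\pi+\bigcup_{i\in X}\ThG(T_i)$ is consistent.
\item[B3] $\bigcap_{i\in J}\Cons(\Gamma,T_i)\nsubseteq\Th(U)$.
\item[B4] $\bigcap_{i\leq k}\Cons(\Gamma,T_i)\nsubseteq\Th(U)$ for each $k\in J$.
\end{description}
It is shown there that \textbf{B1} implies \textbf{B2} and \textbf{B3}, each of which implies \textbf{B4}. The two main theorems of that paper are as follows.

\begin{fact}[{\cite[Theorem 4.6 and Corollary 5.3]{KOSV}}]\label{old}
Let $J$ be finite.
\begin{enumerate}
\item For $\Gamma=\Sigma_n$, conditions \textbf{\upshape B2} and \textbf{\upshape B3} are equivalent.
\item The family $\{T_i\}_{i\in J}$ is $\Pi_n$-solvable.\qed
\end{enumerate}
\end{fact}

The first clause characterizes the $\Sigma_n$-solvable finite families, in view of Lemma \ref{filter} below. Four problems were left open.

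\begin{prob}[{\cite[Problems 4.8, 4.9, 5.4 and 5.5]{KOSV}}]\label{probs}\leavevmode
\begin{enumerate}
\item Suppose $\bigcap_{i\neq j}\Cons(\Gamma,T_i)\nsubseteq\Th(T_j)$ for each $j\in\omega$. Must $\{T_i\}_{i\in\omega}$ be $\Gamma$-solvable?
\item Does \textbf{B2} imply \textbf{B3}? When $\Gamma=\Sigma_n$, does \textbf{B3} imply \textbf{B1} or \textbf{B2}, and does \textbf{B4} imply \textbf{B2}?
\item Can a member of $\Cons(\Pi_n,T)\setminus\Th(U)$ be computed from indices of $T$ and $U$?
\item Let $X$ be an r.e.\ set of sentences, each consistent with $\PA$. Must $\Cons(\Pi_n,T)\nsubseteq X$?
\end{enumerate}
\end{prob}

All the answers will be negative. In particular, the criterion of Fact \ref{old}.1 is neither necessary nor sufficient for infinite families.

\section{Preliminaries}\label{Pre}

The classes $\Sigma_n$ and $\Pi_n$ are the prenex ones. We identify conjunctions, disjunctions and negations of such formulas with their prenex forms, but we do not assume closure under bounded quantification. There is a $\Gamma$ formula $\True_\Gamma(x)$ with $\EA\vdash\gamma\leftrightarrow\True_\Gamma(\gn\gamma)$ for all $\Gamma$ sentences $\gamma$, and $\Gamma$ formulas have $\Gamma$ fixed points over $\EA$. We use a $\Delta_0$ coding of finite sets and sequences, with a total decoding function satisfying $(w)_u\leq w$. See \cite{HP} for these matters. The $e$-th r.e.\ set is $W_e$, and $\emptyset'=\{e:e\in W_e\}$.

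\begin{lem}[cf.\ {\cite[Lemma 3.8]{KOSV}}]\label{filter}
The set $\Cons(\Gamma,T)$ is closed under conjunction and under passing to $\Gamma^d$ consequences over $T$. Hence a finite family $\{T_i\}_{i\leq k}$ is $\Gamma$-solvable if and only if\/ $\bigcap_{i\leq k}\Cons(\Gamma,T_i)\nsubseteq\Th(T_j)$ for each $j\leq k$.
\end{lem}

\begin{proof}
Let $\varphi,\psi\in\Cons(\Gamma,T)$ and $T+\varphi+\psi\vdash\gamma$ with $\gamma\in\Gamma$. Since $\psi\to\gamma$ is $\Gamma$, it is provable in $T$, and then so is $\gamma$. Closure under consequences is clear. For the last statement, take the conjunction of witnesses for the various $j$.
\end{proof}

\subsection{Fixed points without collection}

The next lemma and its corollary go back to Guaspari \cite{Gua} and Lindstr\"om \cite{Lin84}, \cite[Chapters 4 and 5]{Lin}. H\'ajek \cite{Haj} studied such constructions over fragments of $\PA$. We give proofs because we need them over $\EA$.

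\begin{lem}\label{fix}
Let $R$ be an r.e.\ set of pairs of\/ $\Gamma$ sentences, and let $X$ be an r.e.\ set of sentences. There is a $\Gamma$ sentence $\theta$ such that, with $R_\theta:=\{\alpha:(\theta,\alpha)\in R\}$:
\begin{enumerate}
\item if $\theta\notin X$, then $\EA\vdash\alpha\to\theta$ for all $\alpha\in R_\theta$;
\item if $\theta\in X$, then $\EA\vdash\theta\to\bigvee F$ for some finite $F\subseteq R_\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\exists s\,r(x,u,s)$ and $\exists t\,p(x,t)$ define $R$ and $X$ in the standard model, where $r$ and $p$ are $\Delta_0$ and $r$ is provably monotone in $s$. For $\Gamma=\Sigma_n$, take
\[
\theta\leftrightarrow\exists s\,\exists u\leq s\,\bigl(r(\gn\theta,u,s)\land\forall t\leq s\,\neg p(\gn\theta,t)\land\True_{\Sigma_n}(u)\bigr).
\]
Clause 1 is witnessed by a large standard $s$. If $p(\gn\theta,\overline q)$ is true, then $\EA$ proves that any witnesses $u,s$ are below $\overline q$. This gives clause 2.

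For $\Gamma=\Pi_n$, write $\True_{\Pi_n}(u)$ as $\forall v\,\tau(u,v)$ with $\tau\in\Sigma_{n-1}$, and take
\[
\theta\leftrightarrow\forall t\,\forall w\,\Bigl(p(\gn\theta,t)\to\exists u\leq t\,\exists v\leq w\,\bigl(r(\gn\theta,u,t)\land v=(w)_u\land\tau(u,v)\bigr)\Bigr).
\]
The right-hand side is $\Pi_n$ by logic alone. If $\theta\notin X$, then any $t$ with $p(\gn\theta,t)$ provably exceeds any given numeral. So $u=\gn\alpha$ gives clause 1. If $p(\gn\theta,\overline q)$ is true, let $F$ consist of the $\alpha$ with code at most $q$ for which $r(\gn\theta,\gn\alpha,\overline q)$ is true. Reason in $\EA+\neg\bigvee F$. As $F$ is a standard finite set, there is a $w$ with $\neg\tau(\gn\alpha,(w)_{\gn\alpha})$ for all $\alpha\in F$. Then $\overline q$ and $w$ refute $\theta$.
\end{proof}

\begin{cor}\label{tools}\leavevmode
\begin{enumerate}
\item If $X$ is an r.e.\ set of sentences, each consistent with the theory $T$, then $\Cons(\Gamma,T)\nsubseteq X$.
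\item Let $Y$ be an r.e.\ set of\/ $\Gamma$ sentences, and let $\{U_j\}_{j\in J}$ be an r.e.\ family with each $U_j+Y$ consistent. There is a $\Gamma$ sentence $\gamma$, consistent with each $U_j$, such that $\EA+\gamma\vdash Y$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Lemma \ref{fix} to the class $\Gamma^d$.

1: Let $R:=\{(\theta,\alpha):T+\theta\vdash\neg\alpha\}$. If $\theta\in X$, then $T\vdash\neg\theta$, contrary to the assumption on $X$. So $\theta\notin X$. Now if $T+\theta\vdash\gamma$ with $\gamma\in\Gamma$, then $\EA\vdash\neg\gamma\to\theta$, and hence $T\vdash\gamma$.

2: Let $R_\theta$ consist of the negations of the members of $Y$, and let $X:=\bigcup_j\Th(U_j)$. If $U_j\vdash\theta$, then $U_j+Y$ is inconsistent. So $\theta\notin X$, and $\gamma:=\neg\theta$ is as required.
\end{proof}

We also need a Rosser-style numeration of the halting set.

\begin{lem}\label{num}
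For every theory $U$ there is a $\Gamma$ formula $\delta(x)$ such that $\EA\vdash\delta(\overline e)$ for all $e\in\emptyset'$, and $U+\{\neg\delta(\overline e):e\notin\emptyset'\}$ is consistent.
\end{lem}

\begin{proof}
Let $\exists s\,\kappa(x,s)$ define $\emptyset'$. Let $\exists t\,q(d,f,t)$ express that $d$ codes a formula $\delta(x)$ and $f$ codes a finite set with $U\vdash\bigvee_{e\in f}\delta(\overline e)$. Here $\kappa$ and $q$ are $\Delta_0$, and $q$ is monotone in $t$. Put
\[
b(d,t):\equiv\exists f\leq t\,\bigl(q(d,f,t)\land\forall e\in f\,\forall s\leq t\,\neg\kappa(e,s)\bigr).
\]
According as $\Gamma$ is $\Sigma_n$ or $\Pi_n$, let $\delta(x)$ be $\EA$-equivalent to
\[
\exists s\,\bigl(\kappa(x,s)\land\forall t<s\,\neg b(\gn\delta,t)\bigr)
\quad\text{or}\quad
\forall t\,\bigl(b(\gn\delta,t)\to\exists s\leq t\,\kappa(x,s)\bigr).
\]
If $b(\gn\delta,\overline t)$ were true with witness $f$, then $\EA$ would refute $\delta(\overline e)$ for each $e\in f$, and $U$ would be inconsistent. So $b(\gn\delta,\overline t)$ is false for all $t\in\omega$. It follows that $\EA\vdash\delta(\overline e)$ for $e\in\emptyset'$. It also follows that $U\nvdash\bigvee_{e\in f}\delta(\overline e)$ whenever $f$ is disjoint from $\emptyset'$.
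\end{proof}

\subsection{The reduction property}

We use the following notion, familiar from recursion theory and descriptive set theory.

\begin{defn}
A pair $(\alpha',\beta')$ \emph{reduces} $(\alpha,\beta)$ over $V$ if $V$ proves
\[
\alpha'\to\alpha,\qquad\beta'\to\beta,\qquad\neg(\alpha'\land\beta'),\qquad\alpha\lor\beta\to\alpha'\lor\beta'.
\]
A theory $V$ has \emph{$\Gamma$-reduction} if every pair of $\Gamma$ sentences is reduced over $V$ by a pair of $\Gamma$ sentences.
\end{defn}

Since $V$ is r.e., a reducing pair can then be found effectively by searching for proofs. Comparison of least witnesses gives $\Sigma_n$-reduction over $\IS_{n-1}$. A different construction shows that collection is enough.

\begin{thm}\label{red}
$\A_n$ has $\Sigma_n$-reduction.
\end{thm}

\begin{proof}
For $n=1$, compare least witnesses using $\Delta_0$ induction. Let $n\geq2$, and let $\mathcal D$ be the closure of $\Sigma_{n-2}$ under connectives and bounded quantifiers. In $\BS_{n-1}$, every $\mathcal D$ formula is equivalent both to a $\Sigma_{n-1}$ formula and to a $\Pi_{n-1}$ formula, and the least number principle holds for $\mathcal D$ (see \cite[Section I.2]{HP}).

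Given $\Sigma_n$ sentences $\alpha_0$ and $\alpha_1$, write $\neg\alpha_i$ as $\forall u\,\exists y\,\eta_i(u,y)$ with $\eta_i\in\Pi_{n-2}$. Reason in $\A_n$. Let $f_i(x)$ be the least $z>x$, if there is one, such that $\forall u\leq x\,\exists y\leq z\,\eta_i(u,y)$. The graph of $f_i$ is in $\mathcal D$, and its domain is closed downwards. By collection, $f_i$ is total if and only if $\alpha_i$ is false.

A \emph{run} is a coded sequence $(t_0,\ldots,t_l)$ with $t_0=0$ and $t_{j+1}=f_{j\bmod2}(t_j)$ for all $j<l$. Being a run is a $\mathcal D$ property. By induction, any two runs agree on their common indices. Let $\alpha_i'$ be the $\Sigma_n$ sentence
\[
\text{``there is a run $(t_0,\ldots,t_l)$ such that $l\equiv i\pmod 2$ and $f_i(t_l)$ is undefined''.}
\]
Then $\alpha_i'$ implies $\alpha_i$. Any two runs that cannot be extended have the same length, so $\alpha_0'$ and $\alpha_1'$ are incompatible.

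Suppose finally that $\alpha_i$ holds, and fix $b$ with $f_i(b)$ undefined. Runs are strictly increasing. So a run whose terms are at most $b$ has at most $b+1$ terms, and by $\exp$ all such runs have codes below a fixed bound. Hence there is a longest one, say $(t_0,\ldots,t_l)$. If it could be extended by three more terms, then we would have $b<t_{l+1}<t_{l+2}$, with $f_i$ defined at $t_{l+1}$ or at $t_{l+2}$. This is impossible. So after at most two steps we reach a run that cannot be extended, and $\alpha_0'\lor\alpha_1'$ holds.
\end{proof}

\section{Criteria for arbitrary r.e.\ families}\label{Crit}

In this section, we characterize solvability by means of a single auxiliary theory.

\begin{defn}
Let $S$ and $T$ be theories.
\begin{itemize}
\item $S$ \emph{$\Gamma$-covers} $T$ if $S+\ThD(T)\vdash\ThG(T)$.
\item $S$ \emph{$\Gamma$-avoids} $T$ if there is no $\Gamma^d$ sentence $\alpha$ such that $T+\alpha$ is consistent and proves all of $\ThG(S)$.
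\end{itemize}
\end{defn}

Note that $S$ $\Gamma$-covers $T$ whenever $S\vdash T$, and also whenever $S$ refutes a $\Gamma^d$ theorem of $T$.

\begin{thm}\label{crit}
Let $\mathcal T$ be any collection of theories, and let $\{U_j\}_{j\in J}$ be an r.e.\ family. Consider the following conditions:
\begin{enumerate}
\item $\bigcap_{T\in\mathcal T}\Cons(\Gamma,T)\nsubseteq\bigcup_{j\in J}\Th(U_j)$;
\item some theory consistent with each $U_j$ $\Gamma$-avoids every member of $\mathcal T$;
\item some theory consistent with each $U_j$ $\Gamma$-covers every member of $\mathcal T$.
\end{enumerate}
Conditions 1 and 2 are equivalent, and they follow from condition 3. If the members of $\mathcal T$ and the $U_j$ all extend a theory $V$ with $\Gamma$-reduction, then the three conditions are equivalent.
\end{thm}

\begin{proof}
Throughout, $T$ is an arbitrary member of $\mathcal T$.

$1\Rightarrow2$: Let $\varphi$ witness condition 1, and put $S:=\EA+\neg\varphi$. This is consistent with each $U_j$. If $T+\alpha\vdash\ThG(S)$ with $\alpha\in\Gamma^d$, then $T+\varphi\vdash\neg\alpha$, and so $T\vdash\neg\alpha$.

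For the next two implications, let $S$ be the given theory. By Corollary \ref{tools}.2, fix a $\Gamma$ sentence $\gamma$, consistent with each $U_j$, such that $\EA+\gamma\vdash\ThG(S)$.

$2\Rightarrow1$: No $U_j$ proves $\neg\gamma$. If $T+\neg\gamma\vdash\tau$ with $\tau\in\Gamma$, then $T+\neg\tau\vdash\ThG(S)$, so $T+\neg\tau$ is inconsistent. Thus $\neg\gamma\in\Cons(\Gamma,T)$.

$3\Rightarrow1$: By Corollary \ref{tools}.1, there is a sentence
\[
\chi\in\Cons(\Gamma,\EA+\gamma)\setminus\bigcup_{j\in J}\Th(U_j+\gamma).
\]
No $U_j$ proves the $\Gamma^d$ sentence $\varphi:=\neg\gamma\lor\chi$. Suppose $T+\varphi\vdash\tau$ with $\tau\in\Gamma$. Then $T+\neg\gamma\vdash\tau$, and $\chi\to\tau$ belongs to $\ThG(T)$. Since $S$ $\Gamma$-covers $T$, there is a $\pi\in\ThD(T)$ with $S\vdash\pi\to(\chi\to\tau)$. This is a $\Gamma$ sentence, so $\EA+\gamma+\chi\vdash\pi\to\tau$. By the choice of $\chi$, we get $\EA+\gamma\vdash\pi\to\tau$. Hence $T+\gamma\vdash\tau$, and therefore $T\vdash\tau$.

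$1\Rightarrow3$, assuming reduction: Let $\varphi$ witness condition 1, and put $S:=V+\neg\varphi$. This is consistent with each $U_j$. We adapt the witness comparison of \cite[Lemma 4.5]{KOSV}. Given $\tau\in\ThG(T)$, let the $\Gamma$ sentences $(\tau',\rho)$ reduce $(\tau,\neg\varphi)$ over $V$. Then $T+\varphi\vdash\tau'$, so $T\vdash\tau'$ by conservativity. Hence $\neg\rho\in\ThD(T)$. Moreover $S+\neg\rho$ proves $\tau'$, and so it proves $\tau$.
\end{proof}

Take both $\mathcal T$ and $\{U_j\}_{j\in J}$ to be the family $\{T_i\}_{i\in J}$. Together with Theorem \ref{red}, this proves clauses 1 and 2 of the Main Theorem. We also obtain a short proof of Fact \ref{old}.1, now valid over $\A_n$.

\begin{cor}\label{fincrit}
For a finite family $\{T_i\}_{i\leq k}$ and a theory $U$, condition \textbf{\upshape B2} holds if and only if some theory consistent with $U$ $\Gamma$-covers every $T_i$. Hence \textbf{\upshape B2} and \textbf{\upshape B3} are equivalent when $\Gamma=\Sigma_n$ and all these theories extend $\A_n$.
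\end{cor}

\begin{proof}
If $X$ and $\pi$ witness \textbf{B2}, then $U+\neg\pi+\bigcup_{i\in X}\ThG(T_i)$ $\Gamma$-covers every $T_i$. Conversely, let $S$ $\Gamma$-cover every $T_i$, and let $M\models S+U$. Put $X:=\{i\leq k:M\models\ThG(T_i)\}$. For each $i\notin X$, some $\pi_i\in\ThD(T_i)$ is false in $M$. Then $X$ and $\bigvee_{i\notin X}\pi_i$ witness \textbf{B2}.
\end{proof}

We record two examples for later use. The second is the pair of Misercque \cite{Mis}, over an arbitrary base.

\begin{lem}\label{examples}
Let $V$ be a theory.
\begin{enumerate}
\item Every finite family of theories of the form $T_i=V+\gamma_i$ with $\gamma_i\in\Gamma$ is $\Gamma$-solvable.
\item There are theories $T$ and $U$ extending $V$ such that no theory consistent with $U$ $\Gamma$-covers $T$.
\end{enumerate}
\end{lem}

\begin{proof}
1: Given $j$, choose a maximal set $X$ of indices such that $j\in X$ and $S:=V+\bigwedge_{l\in X}\gamma_l$ is consistent. For $i\in X$ we have $S\vdash T_i$. For $i\notin X$, the theory $T_i$ proves the $\Gamma^d$ sentence $\neg\bigwedge_{l\in X}\gamma_l$. So $S$ $\Gamma$-covers every $T_i$ and is consistent with $T_j$. Apply Theorem \ref{crit} and Lemma \ref{filter}.

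2: By Corollary \ref{tools}.1, take $\tau\in\Cons(\Gamma^d,V)\setminus\Th(V)$. Then $T:=V+\tau$ and $U:=V+\neg\tau$ are consistent, and $U\vdash\ThD(T)$. If $S$ $\Gamma$-covers $T$, then $S+U\vdash\tau$, so $S+U$ is inconsistent.
\end{proof}

\section{Finitely many theories over weak arithmetic}\label{Fin}

\subsection{Existence of conservative sentences}

The case distinction in the next proof is modelled on \cite[Theorem 5.1]{KOSV}. That argument uses a reflection principle for a specially chosen provability predicate. Here its role is played by a sentence obtained from Lemma \ref{num} and Corollary \ref{tools}.

\begin{thm}\label{pair}
If $T$ and $U$ are theories extending a theory $V$ with $\Gamma^d$-reduction, then $\Cons(\Gamma,T)\nsubseteq\Th(U)$.
\end{thm}

\begin{proof}
By Lemma \ref{num}, take a $\Gamma^d$ formula $\delta(x)$ for $U$, and a model $M$ of $U+\{\neg\delta(\overline e):e\notin\emptyset'\}$. By the recursion theorem, from $\Gamma^d$ sentences $\alpha$ and $\sigma$ we can compute a number $e=e(\alpha,\sigma)$ and $\Gamma^d$ sentences $\varphi_{\alpha,\sigma}$ and $\psi_{\alpha,\sigma}$ such that:
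\begin{itemize}
\item[(a)] $(\varphi_{\alpha,\sigma},\psi_{\alpha,\sigma})$ reduces $(\sigma,\alpha\land\delta(\overline e))$ over $V$;
\item[(b)] $e\in\emptyset'$ if and only if $U\vdash\varphi_{\alpha,\sigma}$.
\end{itemize}
Each $\psi_{\alpha,\sigma}$ is false in $M$. Indeed, if $e\in\emptyset'$ then $M\models\varphi_{\alpha,\sigma}$, and otherwise $M\models\neg\delta(\overline e)$. So Corollary \ref{tools}.2 yields a $\Gamma$ sentence $\gamma$, consistent with $U$, such that $\EA+\gamma\vdash\neg\psi_{\alpha,\sigma}$ for all $\alpha$ and $\sigma$.

If $\neg\gamma\in\Cons(\Gamma,T)$, then $\neg\gamma$ is the required sentence. Otherwise there is a $\Gamma^d$ sentence $\alpha$ such that $T+\alpha$ is consistent and proves $\gamma$. By Corollary \ref{tools}.1, choose
\[
\sigma\in\Cons(\Gamma,T)\setminus\Th(T+\alpha),
\]
and let $e,\varphi,\psi$ correspond to this $\alpha$ and $\sigma$. We have $T\vdash\psi\to\alpha$ and $T+\alpha\vdash\neg\psi$, so $T\vdash\neg\psi$. By (a), it follows that
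\[
T\vdash\varphi\leftrightarrow\sigma\qquad\text{and}\qquad T\vdash\alpha\land\delta(\overline e)\to\sigma.
\]
The first statement gives $\varphi\in\Cons(\Gamma,T)$. The second gives $\EA\nvdash\delta(\overline e)$, because $T+\alpha\nvdash\sigma$. Hence $e\notin\emptyset'$, and $U\nvdash\varphi$ by (b).
\end{proof}

\begin{cor}\label{finite}
If $V$ has $\Gamma^d$-reduction, then every finite family of theories extending $V$ is $\Gamma$-solvable. In particular, clause 3 of the Main Theorem holds.
\end{cor}

\begin{proof}
Let $\{T_i\}_{i\leq k}$ be the family, and fix $j\leq k$. As in \cite[Corollary 5.2]{KOSV}, use Theorem \ref{pair} to choose successively $\varphi_i\in\Cons(\Gamma,T_i)$ so that $T_j+\neg\varphi_0+\cdots+\neg\varphi_i$ is consistent. Then $\bigvee_{i\leq k}\varphi_i$ is $\Gamma$-conservative over every $T_i$ and unprovable in $T_j$. Apply Lemma \ref{filter}. The last statement follows from Theorem \ref{red}.
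\end{proof}

\subsection{Optimality of the base theory}

In this subsection, let $n\geq2$ and $m:=n-1$. We construct a theory with $\Pi_n$-reduction.

For $N\models\PA$ and $Y\subseteq N$, let $K^m(N;Y)$ be the set of elements which are $\Sigma_m$-definable in $N$ with parameters from $Y$. It is a $\Sigma_m$-elementary substructure of $N$ containing $Y$ (Paris and Kirby \cite{PK}; see \cite[Section 10.1]{Kay}). We first find elements whose presence in such a substructure can be detected by $\Sigma_n$ sentences.

\begin{lem}\label{indep}
Suppose $N\models\PA$ has a nonstandard element $a$ which is $\Sigma_1$-definable without parameters. There are a parameter-free $\Pi_m$ formula $P(x,y)$ and elements $c_0,c_1,\ldots$ of $N$ such that, for each $k\in\omega$:
\begin{enumerate}
\item $N\models P(\overline k,c_k)$;
\item $N\models\neg P(\overline k,y)$ for all $y\in K^m(N;\{c_j:j\in\omega,\ j\neq k\})$.
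\end{enumerate}
\end{lem}

\begin{proof}
Uniformizing $\Sigma_m$ satisfaction by least witnesses, we get a $\Sigma_m$-definable partial function $\Phi_e(v)$ of $e$ and $v$ with the following property: every element of $N$ that is $\Sigma_m$-definable from $v$ equals $\Phi_e(v)$ for some standard $e$.

Work inside $N$, giving each finite sequence a unique code. A \emph{box of width $l$} is a sequence $C=(C_j)_{j<a}$ of sets of size $l$. Subboxes are defined by componentwise inclusion. A \emph{point} of $C$ is a sequence $c=(c_j)_{j<a}$ with $c_j\in C_j$ for all $j$. We write $c^{[k]}$ for the result of replacing the $k$-th entry of $c$ by $0$. A \emph{task} is a pair $(e,k)$ with $e,k<a$. The box $C$ \emph{settles} $(e,k)$ if, for every point $c$ of $C$, the value $\Phi_e(c^{[k]})$ is defined and lies outside $C_k$. This is a $\Sigma_m$ property in $N$, and it passes to subboxes.

The finite product Ramsey theorem \cite[Section 5.1]{GRS} is provable in $\PA$. It gives a recursive function $h$ with $h(l)\geq l$ such that every colouring of the points of a box of width $h(l)$ with at most $a^2$ colours is constant on some subbox of width $l$. Define $l_{a^2}:=1$, and $l_s:=h(2h(l_{s+1}))$ for $s<a^2$.

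We define boxes $C^s$ of width $l_s$, together with sets $F^s$ of $s$ tasks settled by $C^s$. Each component of $C^0$ is $\{0,\ldots,l_0-1\}$, and $F^0=\emptyset$. Given $C^s$ with $s<a^2$, search for a subbox of width $l_{s+1}$ and a task outside $F^s$ that it settles. If there are any, select them by the least witness to this $\Sigma_m$ condition. Call the subbox $C^{s+1}$, and add the task to $F^s$ to form $F^{s+1}$. Otherwise the construction stops.

The relation ``$C^s$ is defined and equals $C$'' is $\Sigma_m$. It needs no parameters, since $a$ is $\Sigma_1$-definable. By induction in $N$, there is a last $q\leq a^2$ for which $C^q$ is defined.

\begin{cl}
There is a point $c$ of $C^q$ such that $\Phi_e(c^{[k]})$ is undefined for all tasks $(e,k)\notin F^q$.
\end{cl}

\begin{proof}
Suppose not. Then $q<a^2$; put $l:=l_{q+1}$. Colour each point $c$ of $C^q$ by the least task $(e,k)\notin F^q$ for which $\Phi_e(c^{[k]})$ is defined. This colouring is definable, and hence coded in $N$. It has a constant value $(e,k)$ on a subbox $D$ of width $2h(l)$.

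Split $D_k$ into disjoint halves $H_0$ and $H_1$. Colour each point $c$ of $D$ by the least $i$ with $\Phi_e(c^{[k]})\notin H_i$. This colouring has a constant value $i$ on a subbox $E$ of width $l$. Replace $E_k$ by an $l$-element subset of $H_i$. Since $c^{[k]}$ does not depend on the $k$-th entry of $c$, the resulting subbox of $C^q$ settles $(e,k)$. So $C^{q+1}$ is defined, a contradiction.
\end{proof}

Take $c$ as in the claim, and let $c_k$ be its $k$-th entry for $k\in\omega$. Let $P(x,y)$ be the $\Pi_m$ formula saying that $y\in C^s_x$ whenever $C^s$ is defined. The boxes decrease, so $P(\overline k,y)$ defines $C^q_k$. This gives clause 1.

An element $y$ as in clause 2 is $\Sigma_m$-definable from $c^{[k]}$. So $y=\Phi_e(c^{[k]})$ for a standard $e$. By the claim, $(e,k)\in F^q$. Hence $C^q$ settles $(e,k)$, and $y\notin C^q_k$.
\end{proof}

\begin{thm}\label{pired}
For $n\geq2$, some theory extending $\ThP(\PA)$ has $\Pi_n$-reduction.
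\end{thm}

\begin{proof}
Let $N\models\PA+\neg\mathrm{Con}_{\PA}$, and let $a$ be the least proof of a contradiction in $N$. Take $P$ and the $c_k$ from Lemma \ref{indep}. For $X\subseteq\omega$, put $M_X:=K^m(N;\{c_k:k\in X\})$, and let $\theta_k$ be the $\Sigma_n$ sentence $\exists y\,P(\overline k,y)$. Since each $M_X$ is $\Sigma_m$-elementary in $N$, we have:
\begin{itemize}
\item[(a)] $M_X\models\ThP(\PA)$;
\item[(b)] if $X\subseteq X'$, then every $\Sigma_n$ sentence true in $M_X$ is true in $M_{X'}$;
\item[(c)] $M_X\models\theta_k$ if and only if $k\in X$.
\end{itemize}

Effectively list all pairs of $\Sigma_n$ sentences as $(\alpha_{2k},\alpha_{2k+1})$, $k\in\omega$. Call $X$ \emph{good} if it meets every set $\{2k,2k+1\}$ and contains every $j$ with $M_X\models\alpha_j$. The set $\omega$ is good. By (b), the intersection of a chain of good sets is good. So there is a minimal good set $X$.

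Suppose that $X$ contains both $2k$ and $2k+1$, and let $j$ be one of them. If $\alpha_j$ were false in $M_X$, then $X\setminus\{j\}$ would be good by (b). Hence $M_X\models\alpha_j$. By (c), it follows that $M_X$ satisfies all the sentences
\[
\alpha_j\to\theta_j,\qquad\theta_{2k}\lor\theta_{2k+1},\qquad\theta_{2k}\land\theta_{2k+1}\to\alpha_{2k}\land\alpha_{2k+1}\qquad(j,k\in\omega).
\]
Let $V$ be $\ThP(\PA)$ together with these sentences. It is r.e., it has the model $M_X$, and it extends $\EA$ because $n\geq2$. Over $V$, the pair $(\neg\theta_{2k},\neg\theta_{2k+1})$ reduces $(\neg\alpha_{2k},\neg\alpha_{2k+1})$.
\end{proof}

The theory $\EA+\IS_{n-2}$ has $\Pi_n$ axioms, so it follows from $\ThP(\PA)$. The next corollary therefore completes the proof of the Main Theorem.

\begin{cor}
For $n\geq2$, there is a theory $V$ extending $\ThP(\PA)$ such that:
\begin{enumerate}
\item some pair of theories extending $V$ is not $\Pi_n$-solvable;
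\item every finite family of theories extending $V$ is $\Sigma_n$-solvable, although some such pair violates the criteria of Fact \ref{old}.1 and of clause 1 of the Main Theorem.
\end{enumerate}
\end{cor}

\begin{proof}
Take $V$ from Theorem \ref{pired}. Clause 1 follows from Lemma \ref{examples}.2 and Theorem \ref{crit} with $\Gamma=\Pi_n$. Clause 2 follows from Corollary \ref{finite}, Lemma \ref{examples}.2 and Corollary \ref{fincrit} with $\Gamma=\Sigma_n$.
\end{proof}

\section{Complexity and counterexamples}\label{Cex}

In this section, all theories extend $\PA$. We repeatedly use a device of Misercque \cite{Mis}: if $\gamma\in\Gamma$ and $T\vdash\gamma\lor\neg\varphi$, then $\varphi$ can be $\Gamma$-conservative over $T$ only if $T\vdash\gamma$. We combine it with a version of Kripke's flexible formulas \cite{Kri}.

\begin{lem}\label{flex}
From an index of a sound theory $R$, one can compute a $\Sigma_n$ formula $\beta(x)$ such that:
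\begin{enumerate}
\item $\PA$ proves that at most one $x$ satisfies $\beta(x)$;
\item $\exists x\,\beta(x)$ is false;
\item for each $k\in\omega$, all $\Pi_n$ consequences of $R+\beta(\overline k)$ are true.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R^+$ be $R$ together with all true $\Sigma_n$ sentences. Its set of theorems is $\Sigma_n$, uniformly in $R$. Choose a $\Pi_{n-1}$ formula $\eta$ such that $\exists y\,\eta(d,\langle k,y\rangle)$ is true exactly when $d$ codes a formula whose $k$-th instance is refutable in $R^+$. Let $\beta(x)$ be a $\Sigma_n$ formula with
\[
\PA\vdash\beta(x)\leftrightarrow\exists y\,\bigl(\eta(\gn\beta,\langle x,y\rangle)\land\forall z<\langle x,y\rangle\,\neg\eta(\gn\beta,z)\bigr).
\]
Clause 1 is immediate. If $\langle k,y\rangle$ were the least number satisfying $\eta(\gn\beta,\cdot)$, then $\beta(\overline k)$ would be true and refutable in the sound set $R^+$. So there is no such number. Thus clause 2 holds and each $R^+ +\beta(\overline k)$ is consistent, which gives clause 3.
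\end{proof}

\subsection{Finding a conservative sentence}

Let $\sigma_0,\sigma_1,\ldots$ effectively list the $\Sigma_n$ sentences.

\begin{lem}\label{kill}
From $e$ one can compute indices of theories $T$ and $U$ such that, if $W_e$ is finite, then $\sigma_k\notin\Cons(\Pi_n,T)\setminus\Th(U)$ for all $k\in W_e$.
\end{lem}

\begin{proof}
Put $R_0:=\PA$. Given $R_r$, take $\beta_r$ from Lemma \ref{flex}, and put
\[
R_{r+1}:=R_r+\neg\exists x\,\beta_r(x)+\bigcup_{k\in\omega}\ThP\bigl(R_r+\beta_r(\overline k)\bigr).
\]
These theories are sound and uniformly r.e.

Starting from $\PA$, we enumerate $T$ and $U$ in rounds $r=0,1,\ldots$. During round $r$, we enumerate into $T$ the axioms of $R_r$ and the sentences $\beta_r(\overline k)\to\neg\sigma_k$ for $k\in\omega$. Meanwhile, we search for a $k\in W_e$, not chosen in an earlier round, such that $R_r+\beta_r(\overline k)\vdash\sigma_k$. If we find one, we choose it, call it $k_r$, add $\sigma_{k_r}$ to $U$, and begin the next round.

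The theory $T$ is sound. To see that $U$ is consistent, suppose that round $q$ is reached. We show by downward induction on $r\leq q$ that $R_r+\bigwedge_{r\leq p<q}\sigma_{k_p}$ is consistent. This is clear for $r=q$. By the definition of $R_{r+1}$, a $\Sigma_n$ sentence consistent with $R_{r+1}$ is consistent with $R_r+\beta_r(\overline{k_r})$, and hence with $R_r+\sigma_{k_r}$. This gives the induction step.

If $W_e$ is finite, there is a last round $r$. Then $T$ is equivalent to $R_r+\{\beta_r(\overline k)\to\neg\sigma_k:k\in\omega\}$. Let $k\in W_e$ and $\sigma_k\in\Cons(\Pi_n,T)$. Then $T\vdash\neg\beta_r(\overline k)$. By Lemma \ref{flex}.1, we have $R_r+\beta_r(\overline k)+\neg\sigma_k\vdash T$. Hence $R_r+\beta_r(\overline k)\vdash\sigma_k$. Since round $r$ never ends, $k$ was chosen earlier, and so $U\vdash\sigma_k$.
\end{proof}

This yields an exact answer to Problem \ref{probs}.3.

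\begin{thm}
For any $D\subseteq\omega$, the following are equivalent:
\begin{enumerate}
\item some partial $D$-recursive function, given indices of any theories $T$ and $U$ extending $\PA$, returns a member of $\Cons(\Pi_n,T)\setminus\Th(U)$;
\item $D$ computes $\emptyset''$.
\end{enumerate}
\end{thm}

\begin{proof}
$2\Rightarrow1$: The set in question is non-empty and uniformly $\Pi_2$, so $\emptyset''$ can search for a member.

$1\Rightarrow2$: Apply Lemma \ref{kill} to the downward closure of $W_e$. We obtain a total $D$-recursive function $g$ such that $g(e)$ exceeds every element of $W_e$ whenever $W_e$ is finite. Applying $g$ to the set whose only possible element is the halting time of a given computation, we see that $D$ computes $\emptyset'$. Moreover, $W_e$ is finite if and only if it has no element above $g(e)$. So $D$ decides the $\Sigma_2$-complete set $\{e:W_e\text{ is finite}\}$.
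\end{proof}

\subsection{Infinite families}

Take the formula $\beta$ of Lemma \ref{flex} for $R=\PA$ and the class $\Sigma_1$. Put
\[
\PA^*:=\PA+\exists x\,\beta(x),\qquad\zeta_k:=\beta(\overline k),\qquad U^*:=\PA^*+\neg\zeta_0.
\]
Call a sentence $\Delta^*$ if it is $\PA^*$-equivalent both to a $\Sigma_1$ sentence and to a $\Pi_1$ sentence. Over $\PA^*$, we treat such a sentence as belonging to both $\Gamma$ and $\Gamma^d$. The $\zeta_k$ are pairwise incompatible, and each is consistent with $\PA^*$. They are $\Delta^*$, since $\PA^*\vdash\zeta_k\leftrightarrow\forall x\,(\beta(x)\to x=\overline k)$.

\begin{lem}\label{aux}\leavevmode
\begin{enumerate}
\item Every theory extending $\PA^*$ has an independent $\Delta^*$ sentence.
\item From a $\Sigma_2$ index of a set $Z$ of\/ $\Gamma$ sentences, one can compute an r.e.\ family $\mathcal T(Z)$ whose members are, up to deductive equivalence, $\PA^*+\zeta_0$ and the theories $\PA^*+(\zeta_0\lor\gamma)$ for $\gamma\in Z$.
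\end{enumerate}
\end{lem}

\begin{proof}
1: Write the false sentence $\exists x\,\beta(x)$ as $\exists w\,\xi(w)$ with $\xi\in\Delta_0$. Let $\rho$ say that there is a refutation $y$ of $\rho$ in the given theory such that no $z\leq y$ is a proof of $\rho$ or satisfies $\xi$. In $\PA^*$, the quantifier on $y$ can be bounded by any witness to $\xi$, so $\rho$ is $\Delta^*$. No standard number satisfies $\xi$, so Rosser's argument shows that $\rho$ is independent.

2: Write $\gamma\in Z$ as $\exists s\,\forall t\,Q(\gamma,s,t)$ with $Q$ recursive. For each pair $(\gamma,s)$, take $\PA^*+(\zeta_0\lor\gamma)$, and add the axiom $\zeta_0$ if some $t$ fails $Q(\gamma,s,t)$. Include $\PA^*+\zeta_0$ as one more member.
\end{proof}

\begin{thm}
The set of indices of\/ $\Gamma$-solvable r.e.\ families of extensions of $\PA$ is $\Sigma_3$-complete.
\end{thm}

\begin{proof}
The definition of solvability is $\Sigma_3$. Let $H(e,x)$ be a $\Pi_2$ relation. Let $Z_e$ be the set of $\Gamma$ sentences $\gamma$ such that $H(e,x)$ fails for all $x$ up to the code of $\gamma$. This set is uniformly $\Sigma_2$. Consider the family $\mathcal T(Z_e)$ with $U^*$ added.

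If $\exists x\,H(e,x)$, then $Z_e$ is finite, and the family is $\Gamma$-solvable by Lemma \ref{examples}.1. Otherwise the family contains $\PA^*+(\zeta_0\lor\neg\varphi)$ for every $\Gamma^d$ sentence $\varphi$. If $\varphi$ is $\Gamma$-conservative over this theory, then the theory proves $\zeta_0$, and so $U^*\vdash\varphi$. Hence the family is not $\Gamma$-solvable.
\end{proof}

The next theorem answers Problems \ref{probs}.1 and \ref{probs}.4. For the latter, take $X=\bigcup_{k\geq1}\Th(T_k)$. Let $\varphi_1,\varphi_2,\ldots$ effectively list the $\Gamma^d$ sentences.

\begin{thm}
There is an r.e.\ family $\{T_i\}_{i\in\omega}$ such that:
\begin{enumerate}
\item $\bigcap_{i\in\omega}\Cons(\Gamma,T_i)\nsubseteq\Th(T_j)$ for each $j\in\omega$;
\item $\Cons(\Gamma,T_0)\subseteq\bigcup_{k\geq1}\Th(T_k)$, so the family is not $\Gamma$-solvable.
\end{enumerate}
\end{thm}

\begin{proof}
Put $T_0:=\PA^*+\{\zeta_k\to\neg\varphi_k:k\geq1\}$, and $T_k:=\PA^*+\zeta_k$ for $k\geq1$. The theory $T_0$ is consistent, since $\PA^*+\zeta_0\vdash T_0$.

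1: Let $S$ be $T_0+\zeta_j$ if this is consistent, and $\PA^*+\zeta_j$ otherwise. Then $S\vdash T_j$. Every $T_i$ either follows from $S$ or proves $\neg\zeta_j$. So $S$ $\Gamma$-covers every $T_i$, and Theorem \ref{crit} applies.

2: If $\varphi_k\in\Cons(\Gamma,T_0)$, then $T_0\vdash\neg\zeta_k$. Since $T_k+\neg\varphi_k\vdash T_0+\zeta_k$, we get $T_k\vdash\varphi_k$.
\end{proof}

Finally, we answer Problem \ref{probs}.2.

\begin{thm}
For either choice of\/ $\Gamma$, and with $U=U^*$:
\begin{enumerate}
\item some r.e.\ family satisfies \textbf{\upshape B2} but not \textbf{\upshape B3};
\item some r.e.\ family satisfies \textbf{\upshape B3} but not \textbf{\upshape B2}.
\end{enumerate}
\end{thm}

\begin{proof}
1: Let $L$ be a complete consistent extension of $U^*$ recursive in $\emptyset'$, and let $Z$ be the set of its $\Gamma$ sentences. Write $\mathcal T(Z)$ as $\{T_i\}_{i\in\omega}$. Every $T_i$ that does not prove $\zeta_0$ is contained in $L$. So $X:=\{i:T_i\nvdash\zeta_0\}$ and $\pi:=\zeta_0$ witness \textbf{B2}.

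Let $\varphi$ be any $\Gamma^d$ sentence unprovable in $U^*$. Since $U^*+Z$ decides all $\Delta^*$ sentences, Lemma \ref{aux}.1 gives a $\gamma\in Z$ with $U^*+\neg\varphi\nvdash\gamma$. Then $\gamma\lor\neg\varphi\in Z$, so $T:=\PA^*+(\zeta_0\lor\gamma\lor\neg\varphi)$ belongs to the family. We have $T+\varphi\vdash\zeta_0\lor\gamma$. But a model of $U^*+\neg\varphi+\neg\gamma$ shows that $T\nvdash\zeta_0\lor\gamma$. So $\varphi\notin\Cons(\Gamma,T)$, and \textbf{B3} fails.

2: Put $T_i:=\PA^*+(\zeta_0\lor\varphi_{i+1})$. Each $T_i$ is axiomatized over $\PA^*$ by a $\Gamma^d$ sentence, so $\PA^*$ $\Gamma$-covers it. By Theorem \ref{crit}, \textbf{B3} holds.

Suppose that $X$ and $\pi$ witness \textbf{B2}, and let $M\models U^*+\neg\pi+\bigcup_{i\in X}\ThG(T_i)$. Take a $\Delta^*$ sentence $\rho$ independent of $U^*+\neg\pi$. Replacing $\rho$ by its negation if necessary, assume that $M\models\neg\rho$. Choose $i$ with $\PA^*\vdash\varphi_{i+1}\leftrightarrow\rho$. Then $\zeta_0\lor\rho$ is a $\Gamma$ theorem of $T_i$ which is false in $M$, so $i\notin X$. Hence $T_i\vdash\pi$, and therefore $U^*+\neg\pi\vdash\neg\rho$. This contradicts the choice of $\rho$.
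\end{proof}

Since \textbf{B1} implies \textbf{B2} and \textbf{B3} implies \textbf{B4}, the second family also refutes \textbf{B3}~$\Rightarrow$~\textbf{B1} and \textbf{B4}~$\Rightarrow$~\textbf{B2}. Thus the only implications among the four conditions are those that follow from the ones recalled in Section \ref{Back}.

\end{document}
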